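# The Baez–Fritz characterization of relative entropy in four tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez and Fritz proved that every lower semicontinuous, convex linear functor $\mathsf{FinStat}\to[0,\infty]$ that vanishes on optimal hypotheses is $c$ times relative entropy, for some $c\in[0,\infty]$. We give a short, self-contained proof of the full theorem. Uniqueness follows by expanding four pairs of probability tables once by rows and once by columns. One identity settles every case with $c<\infty$, whatever the supports. The case $c=\infty$, previously the hard part, reduces to one inequality read off from $2\times2$ tables.

## 1. The theorem

All distributions are probability distributions on finite sets, and $\delta_x$ is the point mass at $x$. We use the convention $0\cdot\infty=\infty\cdot0=0$. Put $\ell(t)=-\ln t$ for $t\in[0,1]$, with $\ell(0)=\infty$. Entropy and relative entropy are

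$$
H(p)=\sum_x p_x\ell(p_x),\qquad
S(p\|r)=\sum_{x:\,p_x>0}p_x\ln\frac{p_x}{r_x}=\sum_x p_x\ell(r_x)-H(p).
$$

Entropy is always finite, while relative entropy may be infinite.

An object $(X,p)$ of $\mathsf{FinStat}$ is a finite set with a distribution on it. A morphism $(f,s)\colon(X,p)\to(Y,q)$ consists of

- a function $f\colon X\to Y$ that pushes $p$ forward to $q$;
- for each $y\in Y$, a distribution $(s_{xy})_{x\in X}$ supported in $f^{-1}(y)$.

Regard $s$ as a matrix. Composition is $(f',s')\circ(f,s)=(f'f,ss')$. The morphism $(f,s)$ is *optimal* if $sq=p$. The optimal morphisms form the subcategory called $\mathsf{FP}$ in [1].

Given morphisms $(f,s)\colon(X,p)\to(Y,q)$ and $(f',s')\colon(X',p')\to(Y',q')$, and $\lambda\in[0,1]$, their *convex combination* is

$$
(f\sqcup f',\,s\oplus s')\colon\ \bigl(X\sqcup X',\,\lambda p\oplus(1-\lambda)p'\bigr)\to\bigl(Y\sqcup Y',\,\lambda q\oplus(1-\lambda)q'\bigr).
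$$

A *functor* $F\colon\mathsf{FinStat}\to[0,\infty]$ assigns a value in $[0,\infty]$ to each morphism, sending identities to $0$ and composites to sums. It is *convex linear* if it sends the convex combination above to $\lambda F(f,s)+(1-\lambda)F(f',s')$. It is *lower semicontinuous* if, for each fixed $f\colon X\to Y$, it is lower semicontinuous as a function of $(p,q,s)$.

**Theorem (Baez–Fritz [1]).** *The formula $\mathrm{RE}(f,s)=S(p\|sq)$ defines a lower semicontinuous, convex linear functor $\mathsf{FinStat}\to[0,\infty]$ that vanishes on optimal morphisms. Conversely, every functor $F$ with these properties equals $c\,\mathrm{RE}$ for some $c\in[0,\infty]$.*

## 2. Earlier proofs and what is new

**Earlier proofs.** Baez and Fritz [1, §4], inspired by work of Petz, first extract the constant $c$ from Cauchy's functional equation. They treat $c<\infty$ in four lemmas, according to the supports of the distributions and to whether $c=0$. They treat $c=\infty$ in seven further lemmas.

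Leinster [3, Theorem 2.1] streamlined the finite part of their argument, working directly with the chain rule. This simplified a characterization implicit in work of Kannappan and Ng [2]. His theorem concerns real-valued functions on pairs with $\operatorname{supp}p\subseteq\operatorname{supp}r$, so it covers neither the other pairs nor $c=\infty$. The key step in both [1] and [3] splits each $r_x$ as $\alpha p_x+(r_x-\alpha p_x)$ for a small $\alpha>0$. It is carried out under a full-support assumption, which is removed afterwards.

Longo [4] recently characterized relative entropy on von Neumann algebras by different axioms. Steps 3–5 of the proof of his Lemma 2.1 can be adapted to give another treatment of $c=\infty$. One first derives data processing, tensor additivity and superadditivity from the chain rule. His argument then applies the law of large numbers to likelihood ratio tests on tensor powers, and maps the outcomes to a growing number of nearly deterministic bits.

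The simplest previous route to the full theorem that I know of combines these ingredients.

**What is new.** The statement is unchanged, and both substantial steps of the proof are replaced.

1. *Finite $c$* (Lemma 3). Comparing a diagonal table with a product table gives "divergence plus entropy equals cross entropy" in one line. This replaces the four lemmas of [1]. There is no auxiliary parameter and no case distinction on supports.
2. *Infinite $c$* (Lemma 4). A symmetric $2\times2$ table shows that the least element of a certain closed subset of $[0,1]$ is $0$. This replaces the seven lemmas of [1], or the asymptotic argument of [4]. It needs no tensor powers, limit theorems or series.

I keep three ideas from [1]: the reduction to morphisms into a point, the function $g$ below, and the plan of proving a uniform bound before applying semicontinuity. Table 3 is a biased version of one of their commutative squares. The method of evaluating one quantity twice by the chain rule follows [3]. No result from these papers is assumed.

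## 3. Rows and columns

In Sections 3 and 4, $F$ is a functor with the properties in the theorem. Let $\mathbf 1$ be a one-point object, and write $!$ for any function to it. For distributions $p,r$ on $X$, define

$$
D(p\|r)=F\bigl((!,r)\colon(X,p)\to\mathbf 1\bigr).
$$

Then $D$ is lower semicontinuous and $D(p\|p)=0$. Composing any morphism $(f,s)\colon(X,p)\to(Y,q)$ with $(!,r)\colon(Y,q)\to\mathbf 1$ gives

$$
D(p\|sr)=F(f,s)+D(q\|r). \tag{1}
$$

Taking $r=q$ gives $F(f,s)=D(p\|sq)$. So it suffices to prove that $D=cS$.

A *table* is a distribution $P$ on a product $X\times Y$. Write $P(x,y)=p_xP^x(y)$, where $p$ lists the row sums and the distribution $P^x$ is row $x$, normalized. If that row is zero, $P^x$ may be any distribution on $Y$.

**Lemma 1 (chain rule).** *For tables $P(x,y)=p_xP^x(y)$ and $R(x,y)=r_xR^x(y)$,*

$$
D(P\|R)=D(p\|r)+\sum_x p_x\,D(P^x\|R^x). \tag{2}
$$

*The same holds with columns in place of rows.*

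*Proof.* Let $\pi\colon X\times Y\to X$ be the projection, and let $s$ assign to $x$ the distribution $R^x$ on $\{x\}\times Y$. Then $(\pi,s)\colon(X\times Y,P)\to(X,p)$ is a morphism with $sr=R$. By (1),

$$
D(P\|R)=F(\pi,s)+D(p\|r).
$$

Up to renaming points, $(\pi,s)$ is an iterated convex combination, with weights $p_x$, of the morphisms $(!,R^x)\colon(Y,P^x)\to\mathbf 1$. Renaming means composing with morphisms $(\phi,\phi^{-1})$ for bijections $\phi$. These are optimal, so renaming does not change $F$. Convex linearity now gives $F(\pi,s)=\sum_xp_xD(P^x\|R^x)$. For columns, use the other projection. ∎

Call the right side of (2) the *row expansion* of $(P,R)$, and its counterpart the *column expansion*. The two are equal. Since all terms are nonnegative, each single term of the column expansion is at most the row expansion.

## 4. Proof of uniqueness

For $a,b,t\in[0,1]$, write

$$
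h(a,b)=D\bigl((a,1-a)\,\|\,(b,1-b)\bigr),\qquad g(t)=h(1,t).
$$

**Lemma 2.** *There is $c\in[0,\infty]$ such that $D(\delta_x\|r)=c\,\ell(r_x)$ for every distribution $r$ and every point $x$.*

*Proof.* **Table 1.** Let $r$ be a distribution on $X$, let $x\in X$, and let $t\in[0,1]$. On $X\times\{1,2\}$, let $P$ be the point mass at $(x,1)$. Let row $x$ of $R$ be $(tr_x,(1-t)r_x)$, and let each other row $z$ be $(0,r_z)$. In both tables the first column is a multiple of $\delta_x$. Equating the row and column expansions therefore gives

$$
D(\delta_x\|r)+g(t)=g(tr_x).
$$

Since $g(1)=0$, taking $t=1$ gives $D(\delta_x\|r)=g(r_x)$. The same equation then says that

$$
g(u)+g(t)=g(tu)\qquad\text{for all }t,u\in[0,1].
$$

As $g\ge0$, it follows that $g$ is nonincreasing.

Put $c=g(e^{-1})$. For positive integers $m,n$ we have $n\,g(e^{-m/n})=g(e^{-m})=mc$. So $g=c\,\ell$ on a dense subset of $(0,1)$, and by monotonicity on all of $(0,1)$. This is valid for $c=\infty$ too. At $t=1$ both sides vanish. At $t=0$, monotonicity gives $g(0)\ge\lim_{t\downarrow0}g(t)=c\,\ell(0)$, and lower semicontinuity gives the reverse inequality. ∎

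**Lemma 3.** *If $c<\infty$, then $D(p\|r)=c\,S(p\|r)$ for all $p,r$.*

*Proof.* **Table 2.** On $X\times X$, take

$$
P(x,y)=p_x\,\delta_x(y),\qquad R(x,y)=r_x\,p_y .
$$

Equating the row and column expansions gives

$$
D(p\|r)+\sum_xp_x\,D(\delta_x\|p)=D(p\|p)+\sum_yp_y\,D(\delta_y\|r).
$$

By Lemma 2, this reads $D(p\|r)+cH(p)=c\sum_yp_y\ell(r_y)$. Subtract the finite number $cH(p)$. ∎

**Lemma 4.** *If $D(p\|r)<\infty$ for some $p\ne r$, then $c<\infty$.*

*Proof.* We first find numbers $0\le a<\frac12<b<1$ with $h(a,b)<\infty$.

**Table 3.** Choose $z$ with $p_z<r_z$. Then choose $b\in(\frac12,1)$ so close to $\frac12$ that $bp_z<(1-b)r_z$. On $\{1,2\}\times X$, with $p$ and $r$ written as rows, take

$$
P=\begin{pmatrix}b\,p\\(1-b)\,r\end{pmatrix},\qquad
R=\begin{pmatrix}b\,r\\(1-b)\,r\end{pmatrix}.
$$

The row expansion is $b\,D(p\|r)$, which is finite. Column $z$ contributes the term $m\,h(a,b)$ to the column expansion, where

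$$
m=bp_z+(1-b)r_z>0,\qquad a=bp_z/m<\tfrac12 .
$$

Hence $h(a,b)<\infty$.

**Table 4.** Define $v\in(0,1)$ by $b(1-v)=1-b$. For $u\in[0,1]$, take

$$
P=\begin{pmatrix}au&a(1-u)\\1-a&0\end{pmatrix},\qquad
R=\begin{pmatrix}bv&b(1-v)\\1-b&0\end{pmatrix}.
$$

The row expansion is $h(a,b)+a\,h(u,v)$. The choice of $v$ makes $R$ symmetric, so its first column normalizes to $(v,1-v)$, just as its first row does. The first column of $P$ has mass at least $1-a$ and normalizes to $(u',1-u')$, where

$$
u'=\frac{au}{1-a+au}.
$$

Keeping only this column's term in the column expansion, we get

$$
(1-a)\,h(u',v)\le h(a,b)+a\,h(u,v). \tag{3}
$$

Now let

$$
M=\frac{h(a,b)}{1-2a}<\infty,\qquad K=\{u\in[0,1]:h(u,v)\le M\}.
$$

The set $K$ contains $v$ and is closed by lower semicontinuity, so it has a least element. If $u\in K$, the right side of (3) is at most $(1-2a)M+aM=(1-a)M$, so $u'\in K$. But $u'\le\frac{a}{1-a}\,u<u$ whenever $u>0$. Hence the least element of $K$ is $0$. By Lemma 2,

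$$
c\,\ell(1-v)=h(0,v)\le M<\infty. \tag{4}
$$

Since $\ell(1-v)>0$, we conclude that $c<\infty$. ∎

**Conclusion.** If $c<\infty$, then $D=cS$ by Lemma 3. If $c=\infty$, then $D(p\|r)=\infty$ for all $p\neq r$ by Lemma 4, while $D(p\|p)=0$. Since $S(p\|r)>0$ exactly when $p\ne r$ (see Section 5), we again have $D=cS$. In both cases $F=c\,\mathrm{RE}$. ∎

## 5. Relative entropy has the stated properties

This direction is standard, and we include it for completeness.

*Positivity.* Clearly $S(p\|p)=0$, so $\mathrm{RE}$ vanishes on optimal morphisms, including identities. For $t>0$ we have $\ln t\ge1-1/t$, with equality only at $t=1$. So whenever $S(p\|r)$ is finite,

$$
S(p\|r)\ge\sum_{x:\,p_x>0}(p_x-r_x)\ge0 .
$$

If $S(p\|r)=0$, then $r_x=p_x$ on the support of $p$, and hence $r=p$.

*Functoriality.* Let $(f,s)\colon(X,p)\to(Y,q)$ be a morphism and $r$ a distribution on $Y$. We have $(sr)_x=s_{x\,f(x)}\,r_{f(x)}$. Since $\ell$ turns products into sums on all of $[0,1]$, and $f$ pushes $p$ forward to $q$,

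$$
S(p\|sr)=\Bigl[\sum_xp_x\ell(s_{x\,f(x)})+H(q)-H(p)\Bigr]+S(q\|r).
$$

Taking $r=q$ shows that the bracket equals $\mathrm{RE}(f,s)$. Given a second morphism $(f',s')\colon(Y,q)\to(Z,w)$, taking $r=s'w$ gives $\mathrm{RE}(f'f,ss')=\mathrm{RE}(f,s)+\mathrm{RE}(f',s')$.

*Convex linearity.* The value of $\mathrm{RE}$ on a convex combination is

$$
S\bigl(\lambda p\oplus(1-\lambda)p'\,\big\|\,\lambda sq\oplus(1-\lambda)s'q'\bigr)=\lambda S(p\|sq)+(1-\lambda)S(p'\|s'q').
$$

Indeed, a positive weight cancels inside each logarithm, and a block of weight zero contributes no terms.

*Lower semicontinuity.* On $[0,1]^2$, the function $u\,\ell(v)$ is the supremum over $n\in\mathbb N$ of the continuous functions $u\min\{n,\ell(v)\}$. It is therefore lower semicontinuous. Since $H$ is continuous, $S$ is lower semicontinuous. Since $(s,q)\mapsto sq$ is continuous, $\mathrm{RE}$ is lower semicontinuous too.

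This completes the proof of the theorem. ∎

## 6. Remarks

**Where semicontinuity is used.** The uniqueness proof uses it twice, each time on a two-point set and in one variable. The first use gives $g(0)=0$ when $c=0$. The second shows that $K$ is closed. When $0<c<\infty$ neither is needed, because monotonicity alone gives $g(0)=\infty$.

At both endpoints the hypothesis is needed. For $c=0$, a counterexample without it is the functor that is $0$ where $\mathrm{RE}$ is finite and $\infty$ elsewhere. For $c=\infty$, a counterexample is the functor of [1, §5] that is $0$ when $p$ and $sq$ have the same support and $\infty$ otherwise.

**Where the constants come from.** Inequality (4) says that

$$
c\,\ln\frac{b}{1-b}\le\frac{h(a,b)}{1-2a}.
$$

For $D=S$ this is an equality when $a=1-b$. The inequality was suggested by the classical gambler's ruin problem and Wald's sequential test. A simple random walk from $0$ that steps up with probability $a<\frac12$ reaches $-1$ almost surely, in expected time $1/(1-2a)$. If it steps up with probability $b>\frac12$, it reaches $-1$ only with probability $(1-b)/b$. So a finite expected number of tosses exhibits an event that is certain under one law and uncertain under the other. This is only motivation: Table 4 obtains the bound without constructing the walk.
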